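\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\comb}{\operatorname{comb}}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\YY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Maximum Agreement Subtree of a Few Binary Trees\\ Is Truly Subquadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
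\maketitle

\begin{abstract}
Given $k$ phylogenetic trees on the same $n$ leaves, the maximum agreement
subtree problem asks for a largest set of leaves on which all the trees induce
the same topology. For two rooted binary trees, Cole et al.\ [SICOMP 2000] solve
it in $\Oh(n\log n)$ time. Already for three, the best known bound has been
$\Ot(n^2)$,\footnote{The number of trees $k$ is a constant throughout, and
$\Ot(\cdot)$ suppresses a factor of $\log^{\Oh(k)}n$.} due to Lee et al.\
[IPL 2005]. It has been unclear whether the quadratic barrier is real, and
whether a third tree makes the problem any harder.

We answer both questions. We give a deterministic $\Ot(n^{5/4})$ time algorithm
for three rooted binary trees, and a deterministic $\Ot(n^{5/3})$ time algorithm
for any fixed number of them. Both exponents are conditionally optimal for
combinatorial algorithms. An $\Oh(n^{5/4-\eps})$ time algorithm for three trees
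would detect a triangle in an $N$-node graph in $\Oh(N^{3-2\eps})$ time, and an
$\Oh(n^{5/3-\eps})$ time algorithm for eight trees would detect a 5-clique in
$\Oh(N^{5-3\eps})$ time. Our approach builds on the translation between
comparing trees and searching for short cycles that Dudek and Gawrychowski
[STOC 2019] developed for the quartet distance.
\end{abstract}

\section{Introduction}

The evolutionary history of a set of species is usually drawn as a rooted tree
with the species at its leaves. Different genes, and different reconstruction
methods, tend to produce different trees. Often the disagreement is caused by
a few species whose placement is unstable, and then it is natural to discard as
few species as possible so that the trees become identical. This way of
comparing and summarising trees goes back to Finden and Gordon~\cite{FG85}.

\begin{definition}
Let $T_1,\ldots,T_k$ be rooted trees on the same set of $n$ leaves. A set of
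leaves is an \emph{agreement set} if it induces the same tree in every $T_i$.
A \emph{maximum agreement subtree} is the tree induced by a largest agreement set.
\end{definition}

For two binary trees, the quadratic algorithm of Steel and Warnow~\cite{SW93} was
improved several times~\cite{FT97,Kao98}, and Cole et al.~\cite{CFHPT00} reached
$\Oh(n\log n)$ time. For more trees progress has been slower. Amir and
Keselman~\cite{AK97} proved that the problem is NP-hard for three trees of
unbounded degree, and polynomial if one of the trees has bounded degree $d$.
Farach, Przytycka and Thorup~\cite{FPT95} and Bryant~\cite{Bry97} obtained
$\Oh(kn^3+n^d)$ time, and Guillemot and Nicolas~\cite{GN08} showed W[1]-hardness
with respect to the degree. When one of the trees is binary and $k$ is fixed,
Lee et al.~\cite{LHCST05} implemented Bryant's algorithm in $\Ot(n^2)$ time using
range searching. As far as we know, this is still the best bound even for three
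binary trees. It is also the limit of that approach, which keeps a value for
every pair of leaves.

\begin{question}\label{q:subquadratic}
Can a maximum agreement subtree of a fixed number of binary trees be found in
$\Oh(n^{2-\eps})$ time for some $\eps>0$?
\end{question}

There is a reason to hope for much more. When all the trees are caterpillars,
the problem is essentially that of finding a longest common subsequence of $k$
permutations, which takes $\Ot(n)$ time. For two trees, the general binary case
is no harder than this special case.

\begin{question}\label{q:linear}
Can a maximum agreement subtree of three binary trees be found in $\Ot(n)$ time?
If not, what is the right exponent?
\end{question}

\paragraph{Fine-grained complexity.}
Lower bounds for polynomial-time problems are usually proved by reductions from
problems that have resisted improvement. We use two standard assumptions about
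\emph{combinatorial} algorithms, an informal term for algorithms that avoid fast
matrix multiplication and similar algebraic tools.

\begin{conjecture}[see \cite{VW18}]\label{conj:triangle}
For no $\eps>0$ is there a combinatorial algorithm that detects a triangle in an
$N$-node graph in $\Oh(N^{3-\eps})$ time.
\end{conjecture}

\noindent
Vassilevska Williams and Williams~\cite{VW18} showed this to be equivalent to the
corresponding conjecture on Boolean matrix multiplication, for which the known
combinatorial savings remain subpolynomial~\cite{CLW26}. The second assumption is
one case of the combinatorial clique conjecture.

\begin{conjecture}[see \cite{ABV15}]\label{conj:clique}
For no $\eps>0$ is there a combinatorial algorithm that detects a 5-clique in an
$N$-node graph in $\Oh(N^{5-\eps})$ time.
\end{conjecture}

Dudek and Gawrychowski~\cite{DG19} brought this methodology to tree comparison.
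They proved that computing the quartet distance between two trees is equivalent to
counting 4-cycles in a sparse graph. In one direction they turn the edges of a
graph into leaves. In the other they decompose both trees at once, observe that all
pairs of parts share only $\Ot(n)$ leaves in total, and turn each pair into a graph
whose edges come from the shared leaves. We apply this idea to an optimisation
problem on more than two trees.

\paragraph{Our contribution.}
Table~\ref{tab:results} summarises the results. We first show that the answer to
Question~\ref{q:linear} is most likely negative. The reductions themselves are
unconditional and apply to algorithms of any kind.

\begin{proposition}\label{prop:lower}
Let $\gamma\ge1$. If a maximum agreement subtree can be found in $\Oh(n^\gamma)$ time
\begin{enumerate}
\item[(a)] for eight binary trees, then a 5-clique can be detected in
$\Oh(N^{3\gamma})$ time;
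\item[(b)] for three binary trees, then a triangle can be detected in
$\Oh(N^{2\gamma+1/2})$ time.
\end{enumerate}
\end{proposition}

\noindent
Thus a combinatorial algorithm with $\gamma<5/3$ in (a) would refute
Conjecture~\ref{conj:clique}, and one with $\gamma<5/4$ in (b) would refute
Conjecture~\ref{conj:triangle}. We match both bounds with deterministic
combinatorial algorithms. In particular, the answer to
Question~\ref{q:subquadratic} is positive, with an exponent independent of $k$.

\begin{theorem}\label{thm:general}
For every fixed $k$, a maximum agreement subtree of $k$ rooted trees on $n$ leaves,
at least one of which is binary, can be found in $\Ot(n^{5/3})$ time.
\end{theorem}

\begin{theorem}\label{thm:three}
A maximum agreement subtree of three rooted binary trees on $n$ leaves can be found
in $\Ot(n^{5/4})$ time.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
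binary trees & previous bound & new bound & combinatorial lower bound\\ \hline
$k=2$ & $\Oh(n\log n)$ \cite{CFHPT00} & --- & ---\\
$k=3$ & $\Ot(n^2)$ \cite{LHCST05} & $\Ot(n^{5/4})$ & $n^{5/4-o(1)}$ (Conjecture~\ref{conj:triangle})\\
$4\le k\le7$ & $\Ot(n^2)$ \cite{LHCST05} & $\Ot(n^{5/3})$ & $n^{5/4-o(1)}$ (Conjecture~\ref{conj:triangle})\\
fixed $k\ge8$ & $\Ot(n^2)$ \cite{LHCST05} & $\Ot(n^{5/3})$ & $n^{5/3-o(1)}$ (Conjecture~\ref{conj:clique})
\end{tabular}
\caption{The complexity of finding a maximum agreement subtree of $k$ rooted binary trees.}
\label{tab:results}
\end{table}

We do not determine the exponent for $4\le k\le7$, and we do not rule out faster
algorithms that use fast matrix multiplication. We also do not treat unrooted trees.

\paragraph{Overview of the methods.}
In the lower bounds, as in~\cite{DG19}, a leaf stands for a small piece of the
graph and each tree groups the leaves by some of their nodes. A tree can test one
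inequality between two such pieces, so two oppositely ordered trees test an
equality. This suffices for eight trees, where we cover a 5-clique with four
triangles in the manner of clique embeddings~\cite{FKZ23,BG25}. Oppositely ordered
caterpillars also appear in~\cite{GN08}. With three trees we have only one inequality
per corner of the triangle, so we add leaves that penalise any slack. Such linear
penalties are a familiar device, see e.g.~\cite{GJ21}. The difficulty is that here
they are paid in unary. We obtain the exponent $5/4$ by sharing the most expensive
penalties between many independent blocks.

In the algorithms we decompose all the trees simultaneously and, following~\cite{DG19},
consider only the tuples of parts that share a leaf. Our parts are heavy paths, as
in the two-tree algorithm of Cole et al.~\cite{CFHPT00}. An agreement subtree either
follows all $k$ paths together, or splits into two halves, each of which follows some
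of the paths. These two cases generalise the white edges and the red-green crossings
of~\cite{CFHPT00}. The second case is the source of the quadratic cost. If the two
halves live in large groups of leaves, there are few pairs of groups to try.
Otherwise the groups have short descriptions, and matching them becomes a search for
triangles in a sparse graph. Balancing the two costs gives $5/3$.

For three trees we use that the objective is a number of leaves, so a large value
needs a large group of leaves to support it. This shows that every two-dimensional
slice of the dynamic programming table has a description of linear size. It also
lets us replace the search for triangles by $\Ot(n^{1/4})$ range queries per leaf.

\section{Preliminaries}

Trees are rooted and unordered, and every internal node has at least two children.
We write $[m]=\{1,\ldots,m\}$. The tree $T|A$ induced by a set of leaves $A$ is the
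smallest subtree of $T$ connecting $A$, with unary nodes suppressed. Subsets of
agreement sets are agreement sets. In a binary tree, among any three leaves there is
one that branches off before the other two, and we call it their \emph{outgroup}.

For trees $S_1,\ldots,S_m$, called \emph{items}, $\comb(S_1,\ldots,S_m)$ is the tree
whose root has subtrees $S_1$ and $\comb(S_2,\ldots,S_m)$, where $\comb(S_m)=S_m$.
A list of items inside $\comb(\cdot)$ is understood to be spliced in.

\begin{fact}\label{fact:comb}
If three leaves of a comb lie in three different items, their outgroup is the one in
the earliest item. If exactly two of them share an item, the outgroup is the third.
Hence leaves that lie in pairwise different items of each of two combs induce the same
tree in both if and only if they appear in the same order, up to swapping the last two.
\end{fact}

We may assume that all the input trees are binary. Indeed, suppose that $T_1$ is binary
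and $T_i$ is not. Replace $T_i$ by two trees, obtained by expanding every node with
subtrees $S_1,\ldots,S_r$ into $\comb(S_1,\ldots,S_r)$ and into $\comb(S_r,\ldots,S_1)$,
respectively. A triple of leaves that has an outgroup in $T_i$ keeps it in both new
trees. Any other triple gets two different outgroups, and it was not an agreement set
before either, because $T_1$ is binary. A rooted tree is determined by its triples, so
the agreement sets do not change, and $k$ at most doubles.

A \emph{record} is a point with integer coordinates and a positive weight $\wt(\cdot)$.
A set of records \emph{represents} a function $f$ if $f(q)$ is the largest weight of a
record whose point is at least $q$ in every coordinate. The maximum of an empty set is $0$.

\begin{fact}[\cite{Ben80,BS80}]\label{fact:range}
In any fixed dimension, a set of records can be maintained under insertions, so that a
heaviest record in a given axis-parallel box can be found, in polylogarithmic amortised
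time per operation.
\end{fact}

We call these \emph{range queries}. Our algorithms are described as computing the size of
a largest agreement set. Every weight they produce is backed by an agreement set of at
least that size, which is a single leaf or the union of at most two sets found earlier.
The set itself is therefore recovered by storing pointers.

\section{Reduction from Detecting Cliques to Agreement Subtrees}

This section proves Proposition~\ref{prop:lower}. We begin with the simpler
construction, which uses eight trees.

\subsection{Warm-up: From 5-Cliques to Eight Trees}

Let $G$ be a simple graph on $N$ nodes. We may assume that it contains a triangle.
Below, $a=(a_1,a_2)$ is an ordered edge and $b,u,v$ are nodes. We create four classes
of leaves $P$, $X$, $X'$ and $Y$, each with one leaf for every ordered triangle of $G$.
Their leaves are denoted by
\[
p(a,b),\qquad x(a,u),\qquad x'(a,v),\qquad y(b,u,v),
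\]
respectively. Four leaves of this form with the same values of $a,b,u,v$ are a
\emph{matching quadruple}. Their triangles cover all ten pairs among $a_1,a_2,b,u,v$,
so a matching quadruple exists if and only if $G$ has a 5-clique.

Let $U$ and $V$ be two families of items that carry a key $\kappa$. The list
$\langle U,V\rangle^+_\kappa$ contains all these items by increasing key, and
$\langle U,V\rangle^-_\kappa$ contains them by decreasing key. In both lists, $U$ comes
before $V$ among items with equal keys. The remaining ties are broken in opposite ways
in the two lists. Then two items of the same family appear in opposite orders, and an
item of $U$ precedes an item of $V$ in both lists if and only if their keys are equal.

Let $C_a$ be any binary tree on all the leaves $x(a,\cdot)$ and $x'(a,\cdot)$, and let
$C$ be the family of the nonempty trees $C_a$. For both choices of the sign we define
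\begin{align*}
T_1^\pm&=\comb(\langle P,Y\rangle_b^\pm,X,X'), &
T_2^\pm&=\comb(P,\langle Y,X\rangle_u^\pm,X'),\\
T_3^\pm&=\comb(P,\langle Y,X'\rangle_v^\pm,X), &
T_4^\pm&=\comb(\langle P,C\rangle_a^\pm,Y),
\end{align*}
where a class that stands alone is listed in any order.

\begin{lemma}
These eight trees have an agreement set of size four if and only if $G$ has a 5-clique.
\end{lemma}
\begin{proof}
A matching quadruple induces $\comb(p,y,x,x')$ in all eight trees.

Conversely, take an agreement set of size four. All items of $T_1^\pm,T_2^\pm,T_3^\pm$
are single leaves, so the set induces some $\comb(e,f,g,g')$. By Fact~\ref{fact:comb},
in each of these six combs $e$ precedes $f$, and $f$ precedes both $g$ and $g'$.
Two leaves of the same class appear in opposite orders in some two of the six combs.
The same is true for a leaf of $X$ and a leaf of $X'$. Moreover, $P$ comes first in
$T_2^\pm$, and $Y$ precedes $X\cup X'$ in $T_1^\pm$. Therefore $e\in P$, $f\in Y$ and
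$g,g'\in X\cup X'$.

Let $f=y(b,u,v)$. By $T_1^\pm$, the leaf $e$ has key $b$. By $T_2^\pm$ and $T_3^\pm$,
each of $g,g'$ is of the form $x(\cdot,u)$ or $x'(\cdot,v)$. In $T_4^\pm$ the leaf $f$
comes after $g$ and $g'$ and yet is their outgroup, so $g$ and $g'$ share an item $C_a$.
As they are distinct, they are $x(a,u)$ and $x'(a,v)$. Finally, $e$ is the outgroup of
$\{e,f,g\}$, so it precedes $C_a$ in both $T_4^+$ and $T_4^-$. Hence $e=p(a,b)$.
\end{proof}

The trees have $\Oh(N^3)$ leaves and can be built in $\Oh(N^3)$ time, which proves
Proposition~\ref{prop:lower}(a).

\subsection{From Triangles to Three Trees}

\paragraph{Block graphs.}
Let $M=B^2$. A \emph{block graph} is a tripartite graph with parts $I=[B]\times[B]$,
$J=[B]\times[B]$ and $Z=[M]$, in which $(t,i)\in I$ can be adjacent to $(t',j)\in J$ only
if $t=t'$. We set $\alpha(t,i,z)=1$ if $(t,i)\in I$ is adjacent to $z\in Z$, and
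$\beta(t,j,z)=1$ if $(t,j)\in J$ is adjacent to $z$. Otherwise these values are $0$.

Given a graph $G$ on $N$ nodes, put $B=\lceil\sqrt N\rceil$, pad $G$ to $M$ nodes, and split
them into $B$ groups of size $B$. For every shift $\sigma\in[B]$ form a block graph from three
copies of the nodes of $G$, where $(t,\cdot)\in I$ is the $t$-th group and $(t,\cdot)\in J$ is
the group with number $t+\sigma$ modulo $B$. Keep all the edges of $G$ that the definition
allows. Then $G$ has a triangle if and only if one of these $B$ block graphs does.

\paragraph{The reduction.}
For a block graph we create the following leaves.
\begin{itemize}
\item For every $(t,i)\in I$, a \emph{run} $R_{t,i}$. It is a list of $i$ padding leaves
followed by leaves $r_{t,i,1},\ldots,r_{t,i,M}$.
\item For every edge between $(t,i)\in I$ and $(t,j)\in J$, a \emph{gadget} $Y_{t,i,j}$. It is a
binary tree on $2B+j-i$ leaves, used as a single item in all three trees.
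\item For every $(t,j)\in J$ and $z\in Z$, a leaf $x_{t,j,z}$.
\item For every $z\in Z$, a \emph{tail} $D_z$. It is a list of $8M-z$ leaves.
\end{itemize}
There are $\Oh(B^4)$ leaves. The first two trees are
\[
T_1=\comb(U_1,\ldots,U_B,D_1,\ldots,D_M),\qquad
T_2=\comb(U'_B,\ldots,U'_1,D_M,\ldots,D_1),
\]
where the lists $U'_t$ and $U_t$ are as follows.
\begin{itemize}
\item $U'_t$ starts with $R_{t,B},\ldots,R_{t,1}$. Then, for $j=1,\ldots,B$, it contains the
leaves $x_{t,j,z}$ with $\beta(t,j,z)=0$, the gadgets $Y_{t,\cdot,j}$, and the leaves $x_{t,j,z}$
with $\beta(t,j,z)=1$.
\item $U_t$ contains, for $i=1,\ldots,B$, the run $R_{t,i}$ followed by the gadgets $Y_{t,i,j}$ by
decreasing $j$. It ends with all the leaves $x_{t,j,z}$ by increasing $j$. Those with the same
$j$ are listed in the order opposite to that in $U'_t$.
\end{itemize}
Let $X_z$ be the comb of the leaves $x_{t,j,z}$, ordered lexicographically by $(t,j)$, followed
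by the leaves of $D_z$. The tree $T_3$ is a comb that starts with all the padding leaves, those
of each run in their own order. Then, for $z=1,\ldots,M$, it contains the leaves $r_{t,i,z}$ with
$\alpha(t,i,z)=1$, the single item $X_z$, and the leaves $r_{t,i,z}$ with $\alpha(t,i,z)=0$.
It ends with all the gadgets. Unspecified orders are arbitrary. Put $\theta=8M+3B+1$.

\begin{lemma}
If the block graph has a triangle, then there is an agreement set of size $\theta$.
\end{lemma}
\begin{proof}
Let the triangle be $(t,i),(t,j),z$. Let $R$ be the prefix of $R_{t,i}$ that ends with
$r_{t,i,z}$, and let $X=\comb(x_{t,j,z},\ldots,x_{t,B,z},D_z)$. The leaves of $R$, $Y_{t,i,j}$ and
$X$ induce $\comb(R,Y_{t,i,j},X)$ in $T_1$ and $T_2$. In $T_3$ they induce
$\comb(R,X,Y_{t,i,j})$, which is the same tree. Their number is
$(i+z)+(2B+j-i)+(B-j+1)+(8M-z)=\theta$.
\end{proof}

\paragraph{Consistent pieces.}
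The items of the lists $U_t$ are the same as those of the lists $U'_t$, and we call them
\emph{pieces}. A set of pieces is \emph{consistent} if it appears in the same order in $T_1$ and
$T_2$. By construction, all the pieces of a consistent set have the same $t$. Furthermore, the set
meets at most one run, contains at most one leaf $x_{t,j,\cdot}$ for every $j$, and contains at
most one gadget $Y_{t,i,\cdot}$ for every $i$. A gadget has fewer than $3B$ leaves, so a consistent
set has at most $(B+M)+B+3B^2\le6M$ leaves.

\begin{lemma}
If there is an agreement set $A$ with $|A|\ge\theta$, then the block graph has a triangle.
\end{lemma}
\begin{proof}
Choose one leaf of $A$ from every piece that $A$ meets. By Fact~\ref{fact:comb}, these pieces
become consistent after removing at most one of them. So $A$ has at most $6M+3B$ leaves outside
the tails, and therefore at least three leaves in the tails.

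All these tail leaves belong to one tail. Three leaves from three different tails have different
outgroups in $T_1$ and $T_2$. For two leaves from $D_z$ and one from $D_{z'}$ with $z'\ne z$, the
outgroup belongs to $D_{z'}$ in $T_3$, but to $D_z$ in one of $T_1$ and $T_2$.

Let $D_z$ be this tail and fix $d\in A\cap D_z$. Let $u,v\in A$ lie in different pieces. In both
$T_1$ and $T_2$, the outgroup of $\{u,v,d\}$ is the earlier of $u$ and $v$. This has two consequences.
\begin{enumerate}
\item[(i)] The pieces met by $A$ are consistent. Let $t$ be their common first index.
\item[(ii)] At most one piece met by $A$ comes after $X_z$ in $T_3$. Otherwise we could choose $u,v$
so that the outgroup of $\{u,v,d\}$ in $T_3$ is $d$.
\end{enumerate}
Exactly $i+z-1+\alpha(t,i,z)$ leaves of $R_{t,i}$ precede $X_z$ in $T_3$. If $A$ meets no gadget,
then by (i) and (ii) it has at most $B+z+1$ leaves from runs and at most $B$ leaves
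$x_{t,\cdot,\cdot}$. This gives $|A|\le8M+2B+1<\theta$.

Hence $A$ contains a leaf $y$ of some gadget $Y_{t,i',j}$. By (ii), it meets no other gadget, and all
its leaves from runs precede $X_z$ in $T_3$. Let $R_{t,i}$ be the run met by $A$, and set $i=i'$ if
there is none. A run met by $A$ precedes the gadget in $T_2$, and so by (i) also in $T_1$. Thus
$i\le i'$.

Now let $x=x_{t,j',z'}\in A$. The outgroup of $\{y,x,d\}$ in $T_1$ is $y$. As $y$ comes after $x$ and
$d$ in $T_3$, these two must share an item there, so $z'=z$. The leaf $x$ follows the gadget in $T_1$,
and hence also in $T_2$. So either $j'>j$, or $j'=j$ and $\beta(t,j,z)=1$. Altogether,
\begin{align*}
|A|&\le(8M-z)+(i+z-1+\alpha(t,i,z))+(2B+j-i')+(B-j+\beta(t,j,z))\\
&=\theta-2-(i'-i)+\alpha(t,i,z)+\beta(t,j,z).
\end{align*}
Therefore $i=i'$ and $\alpha(t,i,z)=\beta(t,j,z)=1$. Since the gadget $Y_{t,i,j}$ exists, the nodes
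$(t,i),(t,j),z$ form a triangle.
\end{proof}

We have created $B$ instances, each in $\Oh(B^4)$ time. Solving them takes
$\Oh(B^{1+4\gamma})=\Oh(N^{2\gamma+1/2})$ time, which proves Proposition~\ref{prop:lower}(b).

\section{From Agreement Subtrees to Triangles}\label{se:general}

We now prove Theorem~\ref{thm:general}. The decomposition and the recurrence introduced here will be
reused for three trees.

\paragraph{Heavy paths.}
For every internal node, call one child with the largest number of leaves \emph{heavy} and the other
\emph{light}~\cite{ST83}. A \emph{head} is a node that is the root, a light child, or a leaf. Every leaf
lies in the subtrees of at most $\log_2n+2$ heads. Starting from an internal head $h$ and following
heavy children, we get a path $h=p_1,\ldots,p_m$ that ends in a leaf. The $j$-th \emph{branch} of $h$ is
the light child of $p_j$ if $j<m$, and $p_m$ if $j=m$. Every branch is a head, and the subtree of $h$ is
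the comb of the subtrees of its branches. A leaf in the subtree of the $j$-th branch has \emph{position}
$j$ with respect to $h$. If $h$ is itself a leaf, we give it position $1$.

\paragraph{Relevant tuples.}
For a tuple $H=(h_1,\ldots,h_k)$, where $h_i$ is a head of $T_i$, let $L(H)$ be the set of leaves that
lie in the subtrees of all the $h_i$. The tuple is \emph{relevant} if $L(H)\ne\emptyset$. Enumerating
the tuples of heads above each leaf gives the following analogue of the bound on relevant pairs of
clusters in~\cite{DG19}.

\begin{fact}\label{fact:relevant}
We have $\sum_H|L(H)|=\Oh(n\log^kn)$. All the relevant tuples, together with their leaves and the
positions of these leaves, can be listed in $\Ot(n)$ time.
\end{fact}

Fix a relevant tuple $H$ and let $s=|L(H)|$. We write $\pos_i(x)$ for the position of a leaf $x$ with
respect to $h_i$. A \emph{query} is a vector $q$ of positive integers indexed by a subset of $[k]$.
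In comparisons, its undefined coordinates are treated as $1$, so they impose no constraint. Define
\[
F_H(q)=\max\{|A| : A\subseteq L(H)\text{ is an agreement set and }\pos_i(x)\ge q_i
\text{ for all }x\in A,\ i\in[k]\}.
\]
Our goal is $F_H(\emptyset)$ for the tuple of roots, where $\emptyset$ is the query with no defined
coordinates.

\paragraph{Cells.}
Let $s\ge2$, so that all the $h_i$ are internal. For a nonempty $S\subseteq[k]$, an \emph{$S$-cell} is a
vector $c=(\pos_i(x))_{i\in S}$ for some $x\in L(H)$. Let $H[c]$ be the tuple obtained from $H$ by
replacing $h_i$ with its $c_i$-th branch for every $i\in S$, and put $|c|=|L(H[c])|$. The sets $L(H[c])$
over all $S$-cells partition $L(H)$. Positions in the trees outside $S$ are the same for $H$ and $H[c]$.
We write $c\ge q$ if $c_i\ge q_i$ for all $i\in S$, and $c+1$ for the query $(c_i+1)_{i\in S}$.
Tuples are processed by increasing total size of the subtrees of their heads, so $H[c]$ is always
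processed before $H$.

\begin{lemma}\label{le:recurrence}
For $s\ge2$, the value $F_H(q)$ is the largest of the following candidates.
\begin{description}
\item[Flat:] $F_{H[d]}(q')$, where $d\ge q$ is an $\{i\}$-cell for some $i$, and $q'$ is $q$ with the
$i$-th coordinate made undefined.
\item[Chain:] $F_{H[c]}(\emptyset)+F_H(c+1)$, where $c\ge q$ is a $[k]$-cell.
\item[Twist:] $F_{H[d]}(c+1)+F_{H[c]}(d+1)$, where $\emptyset\ne S\subsetneq[k]$, $c\ge q$ is an
$S$-cell, and $d\ge q$ is a $([k]\setminus S)$-cell.
\end{description}
This remains true if we omit any twist candidates in which a summand is zero.
\end{lemma}
\begin{proof}
For nonempty sets $X,Y\subseteq L(H)$, say that $Y$ is \emph{above} $X$ in $T_i$ if all the leaves of $Y$
have the same position in $T_i$ and all the leaves of $X$ have larger positions. In this case the root of
$T_i|(X\cup Y)$ has subtrees $T_i|X$ and $T_i|Y$.

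Take sets that attain the summands of a chain or twist candidate. If both are nonempty, then in every
tree one of them is above the other, so they are disjoint and their union is an agreement set. All the
positions of their leaves are at least $q$. A flat candidate is clearly attained by a feasible set as
well. Hence no candidate exceeds $F_H(q)$.

Conversely, let a nonempty set $A$ attain $F_H(q)$. If all its leaves have the same position in some
$T_i$, then $|A|$ is at most a flat candidate. Otherwise, the root of the common induced tree splits $A$
into agreement sets $X$ and $Y$. In every tree this root splits off the leaves with the smallest position,
so one of $X,Y$ is above the other. Let $S$ be the set of trees in which $Y$ is above $X$, and name the
sets so that $S\ne\emptyset$. Then $Y$ lies in an $S$-cell $c\ge q$. If $S=[k]$, then $|A|$ is at most the
chain candidate of $c$. Otherwise $X$ lies in a $([k]\setminus S)$-cell $d\ge q$, and $|A|$ is at most the
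twist candidate of $c$ and $d$, whose summands are both positive.
\end{proof}

Only chain candidates refer to $F_H$ itself, and they are easy to handle.

\begin{lemma}\label{le:chain}
Let $Q$ be a set of queries that contains $c+1$ for every $[k]$-cell $c$. Given the values
$F_{H[c]}(\emptyset)$ for these cells, and the best flat or twist candidate for every $q\in Q$, we can
compute $F_H$ on $Q$ in $\Ot(|Q|+s)$ time.
\end{lemma}
\begin{proof}
Process the $[k]$-cells by decreasing first coordinate, and for each of them insert a record with point
$c$ and weight $F_{H[c]}(\emptyset)+F_H(c+1)$. When we reach $c$, all the cells $c'\ge c+1$ have been
inserted, so one range query gives the best chain candidate for $c+1$, and hence $F_H(c+1)$. Afterwards
one range query suffices for every $q\in Q$.
\end{proof}

\subsection{Small Tuples}

A relevant tuple is \emph{small} if $s\le n^{2/3}$, and \emph{large} otherwise. For a small tuple we can
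afford the quadratic algorithm. The next lemma is essentially due to Bryant~\cite{Bry97} and Lee et
al.~\cite{LHCST05}, and we include a proof because we need its output in a particular form.

\begin{lemma}\label{le:small}
In $\Ot(s^2)$ time we can compute at most $s^2$ records that represent $F_H$.
\end{lemma}
\begin{proof}
For a tuple $v$ of nodes, one from each tree, let $f(v)$ be the size of a largest agreement set that lies
in the subtrees of all of them. For distinct $x,y\in L(H)$, let $v^{xy}$ consist of the children of the
lowest common ancestors $\lca_i(x,y)$ in the direction of $x$. Put $\mu(x,y)=f(v^{xy})+f(v^{yx})$ and
$\mu(x,x)=1$.

There is an agreement set of size $\mu(x,y)$ that lies in the subtree of $\lca_i(x,y)$ for every $i$.
Conversely, every nonempty agreement set $A\subseteq L(H)$ contains leaves $x,y$ with $|A|\le\mu(x,y)$ and
$\lca_i(x,y)=\lca_i(A)$ for every $i$: if $|A|\ge2$, take them from different sides of the root of the
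induced tree. Hence $f(v^{xy})$ is the largest $\mu(x',y')$ such that $\lca_i(x',y')$ lies in the subtree of
$v^{xy}_i$ for every $i$. This is a range query on the preorder numbers of the lowest common ancestors.
We can thus compute all the values $\mu(x,y)$ in the order of decreasing depth of $\lca_1(x,y)$.

By the same two observations, $F_H$ is represented by the records with points
$(\min\{\pos_i(x),\pos_i(y)\})_{i\in[k]}$ and weights $\mu(x,y)$.
\end{proof}

\subsection{Large Tuples}

For a large tuple we compute $F_H$ only on a set $Q(H)$ of queries that are determined by a single leaf.
It consists of the vectors $(\pos_i(y)+1)_{i\in R}$, where $R\subseteq[k]$ and $y$ is a leaf, not
necessarily from $L(H)$, that lies in the subtree of $h_i$ for every $i\in R$. Clearly $|Q(H)|\le2^kn$.

These sets are closed under the recurrence. If $q\in Q(H)$, then in the notation of
Lemma~\ref{le:recurrence} we have $q'\in Q(H[d])$ for a flat candidate, $\emptyset\in Q(H[c])$ and
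$c+1\in Q(H)$ for a chain candidate, and $c+1\in Q(H[d])$ and $d+1\in Q(H[c])$ for a twist candidate.
So every value that we need from an earlier tuple is available in $\Ot(1)$ time. It is either stored, if
that tuple is large, or given by a range query, if it is small.

To handle many cells at once we use the following lemma. It combines two standard tools: the reduction
from inequalities to equalities of binary prefixes that underlies range trees, and the optimal bound for
listing triangles in a tripartite graph~\cite{NPRR18}.

\begin{lemma}\label{le:triangles}
Let $Q$, $\GG$ and $\YY$ be sets of points of constant dimension with $\Oh(\log n)$-bit nonnegative integer
coordinates, where $\GG$ and $\YY$ are weighted. Let $\Phi(q,g,y)$ be a conjunction of a constant number of
inequalities, each comparing coordinates of two of its three arguments. We can find
$\max\{\wt(g)+\wt(y):\Phi(q,g,y)\}$ for all $q\in Q$ in
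$\Ot(\sqrt{|Q||\GG||\YY|}+|Q|+|\GG|+|\YY|)$ time.
\end{lemma}
\begin{proof}
Rewrite $a\le b$ as $a<b+1$. We have $a<b$ if and only if there is a bit at which $a$ has $0$ and $b$ has $1$,
while all the higher bits agree. Try all the polylogarithmically many ways of choosing one bit for every
inequality, and discard the points that have a wrong value at a chosen bit. The remaining conditions are
equalities of prefixes. After concatenating these prefixes, every $q$ is a pair of keys $(u,v)$, every $g$
is a pair $(u,w)$, and every $y$ is a pair $(v,w)$. The solutions are exactly the triangles of the
tripartite multigraph with these edges.

Merge parallel edges, keeping the largest weight. Let $d_u$ be the number of edges from $\GG$ at $u$, and
$d_v$ the number of edges from $\YY$ at $v$. For every edge $(u,v)$ from $Q$, scan the shorter of these two
lists and look up the third edge in a dictionary. By the Cauchy--Schwarz inequality, the number of lookups is
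\[
\sum_{(u,v)\in Q}\min\{d_u,d_v\}\le\sum_{(u,v)\in Q}\sqrt{d_ud_v}
\le\Big(|Q|\sum_{u,v}d_ud_v\Big)^{1/2}\le\sqrt{|Q||\GG||\YY|}.\qedhere
\]
\end{proof}

If $d$ is an $S$-cell and $g$ is a record of $H[d]$, we \emph{lift} $g$ by setting its coordinates in $S$
to those of $d$. The other coordinates and the weight are unchanged.

\begin{lemma}\label{le:large}
For a large tuple $H$, we can compute $F_H$ on $Q(H)$ in $\Ot(sn^{2/3})$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:chain}, it is enough to find the best flat and twist candidates.

\emph{Flat candidates.} Fix $i$. At most $s/n^{1/3}$ of the $\{i\}$-cells have more than $n^{1/3}$ leaves.
We try each of them with each query, in $\Ot(sn^{2/3})$ total time. For every other cell $d$ the tuple
$H[d]$ is small, and together these tuples have at most $\sum_d|d|^2\le sn^{1/3}$ records. We lift them all.
The best candidate for $q$ among these cells is the weight of a heaviest lifted record with point at least
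$q$, which is found by a range query.

\emph{Twist candidates.} Fix $S$ and two powers of two $\alpha,\beta\le2n$. Consider the
$([k]\setminus S)$-cells $d$ with $\alpha/2<|d|\le\alpha$ and the $S$-cells $c$ with $\beta/2<|c|\le\beta$.
There are $\Oh(\log^2n)$ choices of $S,\alpha,\beta$.

If $\alpha\beta>n^{1/3}$, then the number of pairs $(c,d)$ is at most $4s^2/(\alpha\beta)\le4sn^{2/3}$. For
each pair we compute its candidate and store it as a record whose point is formed by $c$ and $d$. Then we
ask one range query for every $q$.

If $\alpha\beta\le n^{1/3}$, then all the tuples $H[d]$ and $H[c]$ are small. Let $\GG$ and $\YY$ be the sets
of their lifted records, respectively, so that $|\GG|\le s\alpha$ and $|\YY|\le s\beta$. The best candidate
for $q$ with two positive summands is the largest $\wt(g)+\wt(y)$ over $g\in\GG$ and $y\in\YY$ such that
\begin{equation}\label{eq:twist}
q_i\le y_i<g_i\ \text{ for } i\in S,\qquad q_i\le g_i<y_i\ \text{ for } i\notin S.
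\end{equation}
Lemma~\ref{le:triangles} finds these values in time
$\Ot(\sqrt{n\cdot s\alpha\cdot s\beta}+n+s\alpha+s\beta)=\Ot(sn^{2/3})$.
\end{proof}

\paragraph{Complexity.}
By Lemmas~\ref{le:small} and~\ref{le:large}, every relevant tuple, small or large, is processed in
$\Ot(sn^{2/3})$ time. By Fact~\ref{fact:relevant} the total is $\Ot(n^{5/3})$, and
Theorem~\ref{thm:general} follows.

\section{Faster Algorithm for Three Trees}

Let $k=3$. We keep the notation of Section~\ref{se:general}, but no longer distinguish small and large
tuples. In Lemma~\ref{le:recurrence}, every query to an earlier tuple has an undefined coordinate. It is
therefore enough to store three two-dimensional slices of each function $F_H$. We maintain the following
invariant.

\begin{quote}
\emph{For every processed triple $H$ and every $i\in[3]$, we store at most $5|L(H)|$ records that represent
$F_H$ on the queries whose $i$-th coordinate is undefined.}
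\end{quote}

\noindent
The points of these records have only the two other coordinates. The case $s=1$ is trivial, so let $s\ge2$.
We first show that so few records suffice.

\begin{lemma}\label{le:slices}
The records required by the invariant can be constructed by evaluating $F_H$ on $\Oh(\log n)$ batches of
$\Oh(s)$ queries each.
\end{lemma}
\begin{proof}
By symmetry, consider the queries defined on coordinates $1$ and $2$. We select the following points $p$, and
create a record of weight $F_H(p)$ for each of them.
\begin{enumerate}
\item[(i)] For every $x\in L(H)$, the point $(\pos_1(x),\pos_2(x))$.
\item[(ii)] For every $\{1\}$-cell $d$ and every $\ell\in[2|d|]$, the point $(d,t)$ with the largest $t$ such
that $F_H(d,t)\ge\ell$, if there is one.
\item[(iii)] The symmetric points for the $\{2\}$-cells.
\end{enumerate}
There are at most $s+2s+2s$ points. As $F_H$ is nonincreasing, we find them by running all the binary searches
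in parallel. For the same reason, the records never overestimate $F_H$.

Let $A$ be a nonempty agreement set in $L(H)$, and let $m_i$ be the smallest position of its leaves in $T_i$.
We need a record with point at least $(m_1,m_2)$ and weight at least $|A|$. If $|A|=1$, it is given by (i).
Otherwise the root of the induced tree splits $A$ into $X$ and $Y$ with $|X|\ge|Y|$. For each $i\in\{1,2\}$, at
least one of $X,Y$ has all its leaves at position $m_i$ in $T_i$. If $Y$ has this property for both values of
$i$, then any leaf of $Y$ gives the point $(m_1,m_2)$ in (i). Otherwise $X$ has it for some $i$, say for $i=1$.
Then the $\{1\}$-cell $d=m_1$ contains $X$, so $|A|\le2|X|\le2|d|$. The point chosen in (ii) for $d$ and
$\ell=|A|$ is as required.
\end{proof}

It remains to evaluate $F_H$ on a batch $Q$ of $\Oh(s)$ queries in $\Ot(s^{5/4})$ time. We add to $Q$ the query
$c+1$ for every $[3]$-cell $c$, so that by Lemma~\ref{le:chain} we only need the flat and twist candidates.

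\paragraph{Flat candidates.}
For every $\{i\}$-cell $d$, take the records of $H[d]$ for the queries with the $i$-th coordinate undefined, and
lift them by inserting $d$ as the $i$-th coordinate. Let $\GG_i$ be the set of all these records. Then
$|\GG_i|\le5s$, and the weight of a record is at most the size of its cell. The best flat candidate for $q$ is
found by one range query in each $\GG_i$.

\paragraph{Twist candidates.}
Replacing $S$ by its complement gives the same candidates, so we may take $|S|=2$. By symmetry, let $S=\{1,2\}$.
For an $S$-cell $c$, put $W_c=F_{H[c]}(\emptyset)\le|c|$. For $w\in[W_c]$, let $\tau(c,w)$ be the largest $\tau$
such that $L(H[c])$ contains an agreement set of size $w$ whose positions in $T_3$ are all at least $\tau$. We
find it by binary search using the records of $H[c]$. Let $y(c,w)$ be the record with point
$(c_1,c_2,\tau(c,w))$ and weight $w$. There are at most $s$ such records in total.

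For a $\{3\}$-cell $d$ we have $F_{H[c]}(d+1)\ge w$ if and only if $d<\tau(c,w)$. Therefore, as
in~\eqref{eq:twist}, we need for every $q\in Q$ the largest $\wt(y)+\wt(g)$ over $y=y(c,w)$ and $g\in\GG_3$ such that
\begin{equation}\label{eq:three}
q_1\le y_1<g_1,\qquad q_2\le y_2<g_2,\qquad q_3\le g_3<y_3.
\end{equation}
We call $c$ \emph{thin} if $|c|\le s^{1/4}$, and \emph{thick} otherwise, and treat the two kinds separately.

\subsection{Thin Cells}

The records of thin cells have at most $s^{1/4}$ different weights. Once the weight of $y$ is fixed, only its
existence matters, and no search for triangles is needed.

\begin{lemma}\label{le:thin}
Let $\YY$ be a set of at most $s$ points. In $\Ot(s)$ time we can find, for every $q\in Q$, a heaviest
$g\in\GG_3$ such that~\eqref{eq:three} holds for some $y\in\YY$.
\end{lemma}
\begin{proof}
If~\eqref{eq:three} holds, then for $i\in\{1,2\}$ the smallest dyadic interval $\Delta_i$ containing $q_i$ and
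$g_i$ has $q_i$ in its left half and $g_i$ in its right half, and it contains $y_i$. We create a subproblem for
every pair of dyadic intervals $(\Delta_1,\Delta_2)$ and every choice of the halves that contain $y_1$ and $y_2$.
It consists of the points of $Q$, $\GG_3$ and $\YY$ that lie in the prescribed halves. Every point belongs to
$\Oh(\log^2n)$ subproblems, and we only generate the nonempty ones. Each of them is solved with one range query
per point, as follows.

Suppose that both $y_1$ and $y_2$ are in the left halves, so that $y_1<g_1$ and $y_2<g_2$ hold automatically.
For every $q$, among the points $y$ with $y_1\ge q_1$ and $y_2\ge q_2$, choose one with the largest $y_3$. Then
find a heaviest $g$ with $q_3\le g_3<y_3$.

Otherwise, by symmetry, $y_1$ is in the right half, so that $q_1\le y_1$ holds automatically. For every $g$, let
$\lambda(g)$ be the largest $y_2$ among the points $y$ with $y_1<g_1$, $y_2<g_2$ and $y_3>g_3$. Discard $g$ if
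there is no such point. For every $q$, find a heaviest $g$ with $\lambda(g)\ge q_2$ and $g_3\ge q_3$.
\end{proof}

For every $w\le s^{1/4}$ we apply Lemma~\ref{le:thin} to the records of weight $w$ from thin cells, and add $w$ to
the weights found. This takes $\Ot(s^{5/4})$ time.

\subsection{Thick Cells}

There are at most $s^{3/4}$ thick cells, and each of them contributes few useful candidates.

\begin{lemma}\label{le:thick}
Fix a $\{1,2\}$-cell $c$, and let $\varphi_c(q)$ be the largest $\wt(y)+\wt(g)$ subject to~\eqref{eq:three}, over
the records $y$ of $c$ and $g\in\GG_3$. After preprocessing $\GG_3$ for range queries, we can compute at most
$|c|+2\sqrt s$ records representing $\varphi_c$ in $\Ot(|c|+\sqrt s)$ time.
\end{lemma}
\begin{proof}
Write $\tau_w=\tau(c,w)$ and put $\tau_{W_c+1}=0$, so that $\tau_1\ge\tau_2\ge\cdots\ge\tau_{W_c+1}$. We maintain
the weight $b$ of the last record that was output, initially $0$, and proceed in phases $w=1,\ldots,W_c$. In
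phase $w$, a record $g\in\GG_3$ is \emph{eligible} if
\[
g_1>c_1,\qquad g_2>c_2,\qquad \tau_{w+1}\le g_3<\tau_w,\qquad w+\wt(g)>b.
\]
As long as there is an eligible record, we take one with the lexicographically largest pair $(g_3,\wt(g))$, output
a record with point $(c_1,c_2,g_3)$ and weight $w+\wt(g)$, and update $b$. Each step is a range query in four
dimensions, and it either produces an output or ends a phase.

An output has point at least $q$ exactly when its pair $(y(c,w),g)$ satisfies~\eqref{eq:three}, so the outputs never
overestimate $\varphi_c$. Conversely, suppose that $(y(c,w),g)$ satisfies~\eqref{eq:three} for some $q$. Then
$\tau_{w'+1}\le g_3<\tau_{w'}$ for some $w'\ge w$. At the end of phase $w'$ the record $g$ is not eligible, so
$b\ge w'+\wt(g)$. Consider the first output of weight at least $w'+\wt(g)$. If it was produced in an earlier phase,
then its third coordinate is at least $\tau_{w'}>g_3$. If it was produced in phase $w'$, then $g$ was eligible at
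that moment, so its third coordinate is at least $g_3$. In both cases its point is at least $q$ and its weight is
at least $w+\wt(g)$.

The weights of the outputs strictly increase, so at most $|c|+\sqrt s$ outputs have weight at most $|c|+\sqrt s$.
Any other output comes from a record $g$ with $\wt(g)>\sqrt s$, whose $\{3\}$-cell $g_3$ has more than $\sqrt s$
leaves. There are at most $\sqrt s$ such cells. Each of them is used at most once, because it belongs to a single
phase and, by the lexicographic choice, none of its records is eligible after one of them has been used.
\end{proof}

Applying Lemma~\ref{le:thick} to all the thick cells gives at most $s+2s^{5/4}$ records in $\Ot(s^{5/4})$ time. One
range query on their union then gives the best candidate from a thick cell for each $q\in Q$.

\paragraph{Complexity.}
We can evaluate a batch in $\Ot(s^{5/4})$ time, so by Lemma~\ref{le:slices} the invariant is established for $H$
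within the same bound. By Fact~\ref{fact:relevant}, the whole algorithm takes
\[
\sum_H\Ot\big(|L(H)|^{5/4}\big)=\Ot\Big(n^{1/4}\sum_H|L(H)|\Big)=\Ot(n^{5/4})
\]
time. The answer is the largest weight stored for the triple of roots. This proves Theorem~\ref{thm:three}.

\end{document}
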